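\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,microtype,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newlist{thmlist}{enumerate}{1}
\setlist[thmlist]{label=\textup{(\roman*)},leftmargin=*}

\newcommand{\SH}{\mathbf{SH}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
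\newcommand{\sG}{\mathscr{G}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\RZ}{\mathrm{RZ}}
\newcommand{\Spt}{\mathrm{Spt}}
\newcommand{\Shvh}{\widehat{\mathrm{Shv}}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\colim}{\varinjlim}
\renewcommand{\lim}{\varprojlim}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sper}{Sper}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Cofib}{Cofib}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\rk}{rk}

\title{Descendability and $h$-hyperdescent for \'etale motivic spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that \'etale motivic spectra satisfy $h$-hyperdescent on all locally noetherian algebraic spaces, with no bound on Krull dimension or cohomological dimension.
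Over any base whose local rings have finite valuative dimension, we show that $h$-hyperdescent holds if and only if the value groups of the valuations on the base are finite modulo every invertible prime.
In particular it fails over some valuation rings of rank one.
We also determine which finitely presented morphisms are descendable, and deduce $h$-descent on arbitrary algebraic spaces.
\end{abstract}

\maketitle
\tableofcontents
\parskip 0.4em

\section*{Introduction}

\'Etale cohomology with torsion coefficients can be computed on any proper hypercover \cite[Exp.~V\textsuperscript{bis}]{SGA4}.
The hypercovers that occur in practice, such as those built from alterations, are rarely \v{C}ech nerves.
For bounded below coefficients this makes no difference, because truncated sheaves are hypercomplete.
For unbounded coefficients, and in particular for motives, descent and hyperdescent are separate questions.

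Let $\SH_\et(S)$ be the localization of the $\infty$-category $\SH(S)$ of motivic spectra at the \'etale hypercovers.
Write $\SH_\et^*$ and $\SH_\et^!$ for the presheaves of $\infty$-categories given by $*$- and $!$-pullback.
Khan \cite[Thm.~B, Cor.~4.2]{Khan} proved that they satisfy \v{C}ech descent for the $h$-topology on noetherian algebraic spaces, provided that the Krull dimension is finite and the cohomological dimensions of the residue fields are uniformly bounded.
We remove both bounds and allow arbitrary hypercovers.

\begin{thmX}\label{thmX:noeth}
$\SH_\et^*$ and $\SH_\et^!$ satisfy $h$-hyperdescent on all locally noetherian algebraic spaces.
\end{thmX}

One would like to remove the noetherian hypothesis as well.
This is not possible, and the obstruction can be read off from value groups.
A \emph{valuation on $S$} is a valuation of an algebraic extension of a residue field of $S$, together with a centre on $S$ (Definition~\ref{defn:val}).

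\begin{thmX}\label{thmX:criterion}
Let $S$ be an algebraic space whose local rings have finite valuative dimension.
The following conditions are equivalent:
\begin{thmlist}
\item $\SH_\et^*$ satisfies $h$-hyperdescent on algebraic spaces locally of finite presentation over $S$.
\item The same holds for $\SH_\et^!$.
\item For every valuation $v$ on $S$ and every prime $\ell$ invertible in its valuation ring, the group $\Gamma_v/\ell\Gamma_v$ is finite, where $\Gamma_v$ is the value group.
\end{thmlist}
\end{thmX}

Theorem~\ref{thmX:noeth} follows by Abhyankar's inequality.
Hyperdescent also holds over non-noetherian bases such as $\sO_{\mathbf{C}_p}$, but it fails over every valuation ring of rank one with value group $\bigoplus_{\mathbf{N}}\Z$.
The counterexample needs no dimension hypothesis (Theorem~\ref{thm:failure}), and applies for instance to $\mathbf{C}[t_1,t_2,\dots]$.
We do not have a complete criterion for bases whose local rings have infinite valuative dimension.

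\v{C}ech descent, in contrast, holds over every base.
Khan derives it from descendability in the sense of Mathew \cite{Mathew}, and our last theorem is the optimal form of his descendability result \cite[Thm.~4.1]{Khan}.

\begin{thmX}\label{thmX:desc}
A finitely presented morphism $Y\to X$ of qcqs algebraic spaces is descendable in $\SH_\et$ if and only if $Y(F)\to X(F)$ is surjective for every algebraically closed or real closed field $F$.
Moreover, $\SH_\et^*$ and $\SH_\et^!$ satisfy $h$-descent on all algebraic spaces.
\end{thmX}

The positive descent statements hold for every presentable topological weave that satisfies \'etale hyperdescent.
Over a locally noetherian base, \'etale hyperdescent and $h$-hyperdescent are therefore equivalent for such weaves.
Examples include \'etale motives without transfers, with coefficients in any commutative ring.

The last assertion of Theorem~\ref{thmX:desc} follows quickly from \cite{Khan} by approximation, and it is close to Aoki's $h$-descent theorem for \'etale $2$-motives \cite[\S 8.5]{Aoki}.
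The main new results are the hyperdescent theorems and the criterion for descendability.
Cisinski and D\'eglise proved cohomological $h$-hyperdescent for rational motives on quasi-excellent schemes of finite dimension \cite[Thm.~14.3.4]{CD}, and compared \'etale motives with $h$-motives on noetherian schemes of finite dimension \cite[\S 5.5]{CDet}.
For geometric \'etale motives, Ruimy and Tubach proved $h$-descent in finite Krull dimension and cdh hyperdescent in finite valuative dimension \cite[\S 5]{RT}.
The latter rests on the hypercompleteness theorem of \cite{EHIK}.

The difficulty in Theorem~\ref{thmX:noeth} is that, without a bound on cohomological dimension, $\SH_\et$ need not be compactly generated or continuous, and stalks do not commute with totalizations.
A proper hypercover gives a tower of objects $T_n$, and hyperdescent amounts to the vanishing of $\lim_n T_n\otimes M$.
We deduce this from the vanishing, after \'etale localization, of the \emph{colimits} $\colim_n\uHom(T_n,M)$ formed in $\SH$.
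These colimits can be studied one valuation at a time, and over a henselian valued field we apply the Bott inversion theorem of Bachmann, Elmanto and {\O}stv{\ae}r \cite{BEO}.
The use of valuations to control a strictly henselian ring is inspired by Gabber's bounds on cohomological dimension \cite[Exp.~XVIII]{ILO}.
The idea of proving hyperdescent through vanishing properties of towers comes from Clausen and Mathew \cite{CM}, and the treatment of real points is modelled on Scheiderer \cite{Scheiderer}.

\section{Descendability}

\subsection{Recollections}

We use the language of weaves as in \cite{Khan}.
By an \emph{\'etale weave} we mean a presentable topological weave $\D$ such that $\D^*$ satisfies \'etale hyperdescent.
The canonical morphism $\SH\to\D$ then factors through the localization $L:\SH\to\SH_\et$.
So $\D(X)$ is a module over $\SH_\et(X)$, compatibly with inverse images and proper direct images.
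We write $\Shvh(X_\et)$ for hypercomplete sheaves of spectra on the small \'etale site, and $\Maps$ for mapping spectra.
We will use the following facts.

\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item\label{R:SH}
On qcqs schemes, $\SH$ is compactly generated and satisfies continuity, localization, proper base change and the proper projection formula \cite[App.~C]{Hoyois}.
Compact objects are stable under $\otimes$ and $f^*$.
The functors $f_*$ preserve colimits and commute with pro-\'etale base change.
If $f$ is proper and finitely presented, then $f_*\un$ is compact, by approximation and \cite[\S 4.2]{CD}.

\item\label{R:rigid}
If $\ell$ is invertible on $X$, then $\Shvh(X_\et)^\wedge_\ell\simeq\SH_\et(X)^\wedge_\ell$, compatibly with inverse images and tensor products.
Under this equivalence $\Gm$ becomes, via the Kummer class, an invertible object whose stalks are $\ell$-complete circles.
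If $X$ is an $\bF_\ell$-scheme, then $\ell$ is invertible in $\SH_\et(X)$.
See \cite[\S 3, Thm.~A.1]{Bachmann}.

\item\label{R:real}
Let $\rho:\un\to\Gm$ be the class of $-1$.
Then $\SH(X)[\rho^{-1}]$ is the $\infty$-category of sheaves of spectra on the real spectrum of $X$ \cite[Thm.~4.2]{Bachmann}.

\item\label{R:Bott}
For each prime $\ell$ there are $\nu,r\ge1$ and a map $\tau:\un/\ell^\nu\to\un/\ell^\nu(r)$ over $\Z[1/\ell,\mu_{\ell^\infty}]$ with the following property.
Put $B_\ell:=\un/\ell^\nu[\tau^{-1}]$.
If $K$ is a field over this ring with $\cd_\ell(K)<\infty$, then $E/\ell^\nu\to E\otimes B_\ell$ is an \'etale localization for every $E\in\SH(K)$.
See \cite[Thm.~1.2, \S 4]{BEO}; no completion is needed, since $\rho$ is nilpotent here.

\item\label{R:dual}
If $K$ is a field of characteristic exponent $p$, then the compact objects of $\SH(K)[1/p]$ are dualizable \cite[\S 3.2]{EK}.
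\end{enumerate}

For $f:Y\to X$, let $\varepsilon:I\to\un$ be the fibre of $\un\to f_*\un$.
Recall that $f$ is \emph{descendable} if some tensor power of $\varepsilon$ is null, or equivalently if $f_*\un$ generates the unit as a thick ideal.
This property is stable under base change.
It holds for $f$ if it holds for a composite $Y'\to Y\to X$, and it can be checked on a closed subspace and its complement \cite[Lems.~1.7, 1.23]{Khan}.

We need the following case of \cite[Thm.~4.1]{Khan}.
If $X$ is of finite type over $\Z$, then every finite type surjection onto $X$ is descendable in $\SH_\et[1/2]$.
It is descendable in $\SH_\et$ if no residue field of $X$ is formally real.

\subsection{Descendability and $h$-descent}

\begin{thm}\label{thm:desc}
Let $f:Y\to X$ be a finitely presented morphism of qcqs algebraic spaces.
The following conditions are equivalent:
\begin{thmlist}
\item $f$ is descendable in $\SH_\et$.
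\item $Y(F)\to X(F)$ is surjective for every algebraically closed or real closed field $F$.
\end{thmlist}
\end{thm}

\begin{cor}\label{cor:h}
For every \'etale weave $\D$, the presheaves $\D^*$ and $\D^!$ satisfy $h$-descent on all algebraic spaces.
\end{cor}

\begin{proof}
By \cite[Prop.~2.13]{Khan} it suffices to treat a finitely presented proper surjection $f:Y\to X$.
The question is \'etale-local on $X$ \cite[Lem.~2.5]{Khan}, so we may assume that $X$ is affine over $\Z[\frac12,\zeta_4]$ or $\Z[\frac13,\zeta_3]$.
Then $X$ has no real closed points, so $f$ is descendable in $\SH_\et$ and hence in $\D$.
A descendable proper morphism satisfies descent for $\D^*$ and $\D^!$ \cite[Prop.~2.6]{Khan}, and so do its base changes.
\end{proof}

These two statements make up Theorem~\ref{thmX:desc}.

\subsection{Proof of Theorem~\ref{thm:desc}}

Assume (i).
By base change we may take $X=\Spec F$, and we must show that $Y(F)\neq\varnothing$.
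Since $\SH_\et(F)\ne0$, the space $Y$ is nonempty.
This settles the algebraically closed case.

Suppose that $F$ is real closed and $Y(F)=\varnothing$.
By the Artin--Lang theorem, the real spectrum of $Y$ is empty.
So $\rho$ is nilpotent over $Y$, by \ref{R:real} applied to a finite stratification by affine schemes.
The objects of $\SH_\et(F)$ on which $\rho$ acts nilpotently form a thick ideal containing $f_*\un$, and hence $\un$.
This is impossible, as the class $(-1)\in H^1(F,\bF_2)$ is not nilpotent.

Now assume (ii).

\emph{Step 1: reduction to finite \'etale covers.}
Stratify $X$ by affine schemes and replace $Y$ by an affine Nisnevich cover.
We may thus assume that both are affine.
Write $f$ as the limit of base changes $f_\alpha:Y_\alpha\to X_\alpha$ of a morphism of finite type $\Z$-schemes.
The images of $f_\alpha$ in $X_\alpha$ and in $\Sper X_\alpha$ are constructible and compatible with base change, by Chevalley and Tarski--Seidenberg.
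By compactness of the constructible topologies, some $f_\alpha$ satisfies (ii).
So we may assume that $X$ is of finite type over $\Z$.
By noetherian induction, we may assume that $X$ is integral, and we may shrink it freely.

Let $k$ be the function field.
If $k$ is not formally real, shrink $X$ until $-1$ is a sum of squares and apply Khan's theorem.
Otherwise, each ordering of $k$ extends to a finite extension over which $Y$ has a point.
The orderings that extend to a given finite extension form an open subset of the compact space $\Sper k$.
Hence there are a nonzero finite \'etale $k$-algebra $k'$ and a map $\Spec k'\to Y$ over $X$ such that $\Sper k'\to\Sper k$ is surjective.
After shrinking, we may assume that $2$ is invertible on $X$, and replace $Y$ by a finite \'etale cover of $X$ with generic fibre $\Spec k'$.

Let $e:\un\to W$ be the cofibre of $\Sigma^\infty_+Y\to\un$.
It is dual to $\varepsilon$, so we must show that $e^s:\un\to W^{\otimes s}$ is null in $\SH_\et(X)$ for some $s$.

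\emph{Step 2: a power of $\rho$ kills $e$.}
The map $\Sper k'\to\Sper k$ is a surjective local homeomorphism onto a profinite space, so it has a section.
By \ref{R:real}, $e$ is null in $\SH(k)[\rho^{-1}]$.
By compactness and continuity we may shrink $X$ so that $\rho^me=0$ in $\SH(X)$ for some $m$.

\emph{Step 3: the $2$-completion.}
We work in $\Shvh(X_\et)^\wedge_2$.
Let $\pi:X[\zeta_4]\to X$ be the projection, put $c:=\cd_2(X[\zeta_4])<\infty$, and let $Q$ be the fibre of $\rho$.
Modulo $2$, the map $\rho$ induces the class $(-1):\bF_2\to\bF_2[1]$, so $Q\otimes\bF_2\simeq\pi_*\bF_2$.
For every sheaf $\sF$ of $\bF_2$-vector spaces, the spectrum $\Gamma(X,Q\otimes\sF)\simeq\Gamma(X[\zeta_4],\sF)$ is therefore $(-c)$-connective.

Put $N:=W^{\otimes s}\otimes\Gm^{\otimes j}$ with $j\ge0$.
The sheaf $N/2$ is $s$-connective and its homotopy sheaves are killed by $4$.
It is Postnikov complete, since the cohomological dimension of $X$ is bounded \'etale-locally \cite[Prop.~2.10]{CM}.
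As $Q$ is dualizable, it follows that $\Gamma(X,Q\otimes N)/2$ is $(s-c-1)$-connective.
The same then holds for the $2$-complete spectrum $\Gamma(X,Q\otimes N)$.
For $s=c+2$ we conclude that
\[\rho:\pi_0\Gamma(X,N)\to\pi_0\Gamma(X,N\otimes\Gm)\]
is injective for all $j\ge0$.
Since $\rho^me^s=0$, the map $e^s$ is null after $2$-completion.

\emph{Step 4: gluing.}
By Khan's theorem, some $e^t$ is null after inverting $2$.
It therefore factors through $N':=\Fib(W^{\otimes t}\to W^{\otimes t}[1/2])$.
The functor $N'\otimes-$ factors through $2$-completion, so $N'\otimes e^s$ is null.
Hence $e^{t+s}=0$.
\qed

\section{Valuations and d\'evissage}

\subsection{Finiteness conditions}

\begin{defn}\label{defn:val}
A \emph{valuation} $v$ on a scheme $X$ is a morphism $\Spec\sO_v\to X$, where $\sO_v$ is a valuation ring whose fraction field is algebraic over the residue field of $X$ at the image of the generic point.
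Its \emph{centre} is the image of the closed point.
Consider the following conditions on $X$:
\begin{itemize}
\item[(F)] For each $x\in X$, the ranks of the valuations centred at $x$ are bounded.
\item[(V)] For each valuation $v$ on $X$ and each prime $\ell\in\sO_v^\times$, the group $\Gamma_v/\ell\Gamma_v$ is finite.
\end{itemize}
\end{defn}

Condition (F) says that the local rings have finite valuative dimension.
It implies that they have finite Krull dimension.
Both conditions are \'etale-local, since a finite extension changes neither the rank nor the order of $\Gamma_v/\ell\Gamma_v$.
They therefore make sense for algebraic spaces.
For the valuation theory used below, see \cite{EP}.

\begin{lem}\label{lem:val}\leavevmode
\begin{thmlist}
\item Let $K'/K$ be a field extension of transcendence degree $\le e$, let $w$ be a valuation of $K'$, and let $v$ be its restriction to $K$.
Then $\rk w\le\rk v+e$ and $\dim\Gamma_w/\ell\le\dim\Gamma_v/\ell+e$.
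\item Each of \textup{(F)} and \textup{(V)} passes to schemes locally of finite type and to strict henselizations.
\item Under \textup{(F)}, the residue field of a valuation centred at $x$ has finite transcendence degree over $k(x)$.
\item Locally noetherian schemes satisfy \textup{(F)} and \textup{(V)}.
\end{thmlist}
\end{lem}

\begin{proof}
The group $\Gamma_w/\Gamma_v$ has rational rank $\le e$, which gives the bound on ranks.
Also, $\Gamma_w$ is a filtered union of groups containing $\Gamma_v\oplus\Z^{e'}$ with finite index, for some $e'\le e$.
By the snake lemma, a torsion-free group and a subgroup of finite index have the same dimension modulo $\ell$.
This proves (i), and (ii) follows.

For (iii), a residue field of transcendence degree $\ge r$ has a valuation of rank $\ge r$ that is trivial on $k(x)$.
The composite valuation is still centred at $x$, so $r$ is bounded.

For (iv), a valuation centred at $x$ has rational rank $\le\dim\sO_{X,x}$ \cite{Abhyankar}.
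The rational rank bounds both the rank and $\dim\Gamma_v/\ell$.
\end{proof}

For an integral qcqs scheme $X$, let $\RZ(X)$ be the limit of the blow-ups of $X$ in nonzero ideals of finite type.
It is a spectral space whose points are the valuations on $X$ defined on its function field.
The colimit of the local rings of the blow-ups at a point $v$ is $\sO_v$.
The height of $v$, meaning the dimension of its space of generizations, is its rank.

\subsection{Sheaves on spectral spaces}

If $V$ is a quasi-compact open subset of a spectral space, we write $\partial V:=\overline V\smallsetminus V$.
Every point of $\partial V$ is a proper specialization of a point of $V$.

\begin{lem}\label{lem:spectral}
Let $Z$ be a spectral space in which every point has finite height.
A sheaf of spectra on $Z$ whose stalks vanish is zero.
\end{lem}

\begin{proof}
If $\dim Z<\infty$, this is \cite[Thm.~3.12]{CM}.
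In general, call a closed subset $C\subseteq Z$ \emph{bad} if it carries a nonzero sheaf $\sF$ with vanishing stalks.
We claim that $C$ then has a quasi-compact open subset $V$ such that $\partial V$ is bad.

Some quasi-compact open of $C$ carries a nonzero class, and this class vanishes on a finite open cover.
So there are quasi-compact opens $V$ and $V'$ for which $\pi_*\sF(V\cup V')\to\pi_*\sF(V)\oplus\pi_*\sF(V')$ is not injective.
By Mayer--Vietoris, $\pi_*\sF(V')\to\pi_*\sF(V\cap V')$ is not surjective.
Writing $j:V\hookrightarrow C$, we see that $\sF\to j_*j^*\sF$ has no section.
Hence the cofibre $\sG$ of $j_!j^*\sF\to j_*j^*\sF$ is nonzero.
It is supported on $\partial V$.
The stalk of $j_*j^*\sF$ at $z$ is the spectrum of sections of $\sF$ over the space of generizations of $z$ lying in $V$.
This space is spectral of finite dimension, so the stalk vanishes.
Thus $\sG$ has vanishing stalks, which proves the claim.

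If $Z$ were bad, we would get a decreasing sequence of nonempty closed subsets $C_n$ such that every point of $C_{n+1}$ has a proper generization in $C_n$.
Their intersection would be nonempty by quasi-compactness, and its points would have infinite height.
\end{proof}

\subsection{Two vanishing criteria}

We denote a point $\eta$ of a scheme $X$ and the morphism $\Spec k(\eta)\to X$ by the same letter.

\begin{lem}\label{lem:points}
Let $X$ be a qcqs scheme of finite Krull dimension, and let $\Phi:\SH(X)\to\Spt$ preserve colimits.
If $\Phi(\eta_*N)\simeq0$ for all $\eta\in X$ and $N\in\SH(k(\eta))$, then $\Phi\simeq0$.
\end{lem}

\begin{proof}
We argue by induction on $d=\dim X$.
If $g$ is a quasi-compact immersion or a localization, then $\Phi\circ g_*$ satisfies the same hypothesis as $\Phi$.

Suppose first that $X$ is local with closed point $x$.
The fibre of $M\to x_*x^*M$ is the colimit of the objects $j_!j^*M$, where $j:V\hookrightarrow X$ runs over the quasi-compact opens not containing $x$.
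Since $\dim V<d$, the functor $\Phi$ kills $j_*j^*M$.
The cofibre of $j_!j^*M\to j_*j^*M$ is a direct image from $\partial V$ by localization.
Since $\dim\partial V<d$, the functor $\Phi$ kills this cofibre too.
Hence $\Phi(M)\simeq0$.

In general, $V\mapsto\Phi(j_*j^*M)$ is a Zariski sheaf on the quasi-compact opens $j:V\hookrightarrow X$.
By continuity its stalk at $x$ is $\Phi(g_*g^*M)$, where $g:\Spec\sO_{X,x}\to X$.
This vanishes by the local case, and we conclude by Lemma~\ref{lem:spectral}.
\end{proof}

\begin{lem}\label{lem:nearby}
Let $X$ be a local scheme satisfying \textup{(F)}, with closed point $x$.
Let $\eta\in X$, $K:=k(\eta)$ and $N\in\SH(K)$.
Suppose that $N$ vanishes over the henselization $K_v^h$ for every valuation $v$ of $K$ centred at $x$.
Then $x^*\eta_*N\simeq0$.
\end{lem}

\begin{proof}
We may replace $X$ by the reduced closure of $\eta$.
Fix a compact object $C\in\SH(k(x))$.
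For each blow-up $X'\to X$, with generic point $\eta'$, define a Zariski sheaf on $X'$ by
\[U\longmapsto\Maps_{\SH(U_x)}\bigl(C|_{U_x},(\eta'_*N)|_{U_x}\bigr),\]
where $U_x$ is the fibre of $U$ over $x$.
These sheaves are linked by exchange maps.
Let $\sG$ be the colimit of their pullbacks to $\RZ(X)$.
By proper base change, each of them has global sections $\Maps(C,x^*\eta_*N)$, and hence so does $\sG$.

Let $v\in\RZ(X)$, and let $Z_v$ be the fibre of $\Spec\sO_v$ over $x$.
By continuity, the stalk of $\sG$ at $v$ is $\Maps(C|_{Z_v},E|_{Z_v})$, where $E\in\SH(\sO_v)$ is the direct image of $N$.
The scheme $Z_v$ has finitely many points.
Each is a prime $\mathfrak p$ of $\sO_v$ for which $(\sO_v)_{\mathfrak p}$ is the ring of a valuation $w$ centred at $x$.
The pullback of $E$ to the henselization of $\sO_w$ is the direct image of $N|_{K_w^h}\simeq0$.
Thus $E$ vanishes at every point of $Z_v$, and so $E|_{Z_v}\simeq0$ by localization.
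Lemma~\ref{lem:spectral} now gives $\sG\simeq0$.
\end{proof}

\section{Hyperdescent}

\subsection{Proper hypercovers}

A presheaf satisfies \emph{$h$-hyperdescent} if it is a hypercomplete sheaf for the topology generated by \'etale covers and finitely presented $v$-covers.
In this section we prove:

\begin{thm}\label{thm:hyper}
Let $S$ be an algebraic space satisfying \textup{(F)} and \textup{(V)}, and let $\D$ be an \'etale weave.
Then $\D^*$ and $\D^!$ satisfy $h$-hyperdescent on algebraic spaces locally of finite presentation over $S$.
\end{thm}

Together with Lemma~\ref{lem:val}(iv), this gives Theorem~\ref{thmX:noeth}.

It is convenient to use semisimplicial hypercovers.
Like the simplicial ones, they characterize hypercomplete sheaves \cite[Prop.~A.5.7.2]{SAG}.
A \emph{proper hypercover} of a qcqs scheme $X$ is an augmented semisimplicial scheme $p_\bullet:P_\bullet\to X$ whose matching maps are finitely presented proper surjections.
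We attach to it the tower
\[T_n:=\Fib\bigl(\un\to\Tot_{\le n}p_{\bullet,*}\un\bigr)\in\SH(X),\qquad T_{-1}=\un.\]
The $T_n$ are compact and compatible with base change, and there are exact triangles
\begin{equation}\label{eq:layers}
T_n\to T_{n-1}\to p_{n,*}\un[-n].
\end{equation}
For $M\in\D(X)$, the projection formula and its adjoint give
\begin{equation}\label{eq:defect}
\begin{aligned}
\Fib\bigl(M\to\Tot p_{\bullet,*}p_\bullet^*M\bigr)&\simeq\lim\nolimits_n T_n\otimes M,\\
\Cofib\bigl(|p_{\bullet,!}p_\bullet^!M|\to M\bigr)&\simeq\colim\nolimits_n\uHom(T_n,M).
\end{aligned}
\end{equation}

Define an endofunctor of $\SH(X)$ by
\[H(M):=\colim\nolimits_n\uHom(T_n,M).\]
We use the same notation over any qcqs $X$-scheme.
By \ref{R:SH}, $H$ preserves colimits, and it commutes with direct images and with pro-\'etale inverse images.
The main step is the following.

\begin{prop}\label{prop:key}
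If $X$ satisfies \textup{(F)} and \textup{(V)}, then $LH(M)\simeq0$ in $\SH_\et(X)$ for every $M\in\SH(X)$.
\end{prop}

\subsection{Proof of Proposition~\ref{prop:key}}

We begin with fields.

\begin{lem}\label{lem:field}
Let $K$ be a field over $X$ and let $N\in\SH(K)$.
\begin{thmlist}
\item If $K$ is not formally real, then $H(N)_\Q\simeq0$.
\item If $K$ is a $\Z[1/\ell,\mu_{\ell^\infty}]$-algebra with $\cd_\ell(K)<\infty$, then $H(N)\otimes B_\ell\simeq0$.
\end{thmlist}
\end{lem}

\begin{proof}
We may take $X=\Spec K$ and invert the characteristic exponent.
By \ref{R:dual} we then have $H(N)\simeq W\otimes N$, where $W:=\colim_nT_n^\vee$.
For every $E$,
\begin{equation}\label{eq:W}
\Maps(W,E)\simeq\lim\nolimits_n\Gamma(K,T_n\otimes E)\simeq\Fib\bigl(\Gamma(K,E)\to\Tot\Gamma(P_\bullet,E)\bigr).
\end{equation}

In case (i), $E:=W_\Q$ is a Beilinson motive \cite[Thm.~16.2.13, Cor.~16.2.14]{CD}.
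Beilinson motives over a field satisfy descent for $h$-hypercovers \cite[Thm.~14.3.4]{CD}.
So \eqref{eq:W} vanishes, and $W_\Q\simeq0$.

In case (ii), put $E:=W\otimes B_\ell$.
By \ref{R:Bott}, this is the \'etale localization of $W/\ell^\nu$.
Since $T_n$ is dualizable, $T_n\otimes E$ is also \'etale-local, so \eqref{eq:W} may be computed in $\SH_\et$.
By \ref{R:rigid}, $E$ corresponds to a sheaf $\sE\in\Shvh(K_\et)$ killed by a power of $\ell$.
For $Y$ of finite type over $K$, the affine \'etale $Y$-schemes have uniformly bounded $\ell$-cohomological dimension.
Hence \cite[Prop.~2.10]{CM} gives
\[\Gamma(Y,E)\simeq\lim\nolimits_r\Gamma(Y_\et,\tau_{\le r}\sE).\]
Each term on the right satisfies descent along $P_\bullet$, by cohomological descent for bounded below torsion coefficients \cite[Exp.~V\textsuperscript{bis}]{SGA4}.
So \eqref{eq:W} vanishes.
Then $\Maps(E,E)\simeq\Maps(W/\ell^\nu,E)\simeq0$, that is, $E\simeq0$.
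\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $X'$ be a strict henselization of $X$, with closed point $x$.
It has finite Krull dimension and satisfies (F) and (V).
Its residue fields contain $\zeta_3$ or $\zeta_4$, so none of them is formally real.

\emph{The rational part.}
For a compact object $C\in\SH(X')$, consider $\Phi(-):=\Maps(C,H(-)_\Q)$.
We have $H(\eta_*N)_\Q\simeq\eta_*(H(N)_\Q)\simeq0$ by Lemma~\ref{lem:field}(i).
So $\Phi\simeq0$ by Lemma~\ref{lem:points}.
Thus $H(M)_\Q$ vanishes on every strict henselization of $X$.
By continuity, the $S^1$-spectra that constitute $H(M)_\Q$ have vanishing \'etale homotopy sheaves on the smooth site.
They admit no nonzero maps to \'etale hypersheaves, and so $LH(M)_\Q\simeq0$.

\emph{The torsion part.}
Let $\ell$ be invertible on $X'$, and choose a map $X'\to\Spec\Z[1/\ell,\mu_{\ell^\infty}]$.
For a compact object $C\in\SH(k(x))$, consider
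\[\Phi(-):=\Maps\bigl(C,x^*H(-)\otimes B_\ell\bigr).\]
Let $\eta\in X'$ have residue field $K$.
Since $B_\ell$ is a colimit of dualizable objects,
\[\Phi(\eta_*N)\simeq\Maps\bigl(C,x^*\eta_*(H(N)\otimes B_\ell)\bigr).\]
Let $v$ be a valuation of $K$ centred at $x$.
Its residue field $k_v$ has finite transcendence degree over the separably closed field $k(x)$, by Lemma~\ref{lem:val}(iii).
An $\ell$-Sylow subgroup of its inertia group is $\Z_\ell^r$, where $r=\dim\Gamma_v/\ell$ is finite by (V).
Hence
\[\cd_\ell(K_v^h)\le\cd_\ell(k_v)+r<\infty.\]
By Lemma~\ref{lem:field}(ii), $H(N)\otimes B_\ell$ vanishes over $K^h_v$.
Lemma~\ref{lem:nearby} gives $\Phi(\eta_*N)\simeq0$, and Lemma~\ref{lem:points} gives $\Phi\simeq0$.

By \ref{R:Bott} over $k(x)$, this says that $x^*LH(M)/\ell\simeq0$.
Thus $LH(M)/\ell$ vanishes at all geometric points of $X[1/\ell]$.
By \ref{R:rigid} it vanishes on $X[1/\ell]$, and it also vanishes on $X\otimes\bF_\ell$.
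So $LH(M)/\ell\simeq0$ by localization.

Every prime therefore acts invertibly on $LH(M)$, and $LH(M)\simeq LH(M)_\Q\simeq0$.
\end{proof}

\subsection{Proper hyperdescent}

\begin{prop}\label{prop:proper}
Let $X$ be a qcqs scheme satisfying \textup{(F)} and \textup{(V)}, let $P_\bullet\to X$ be a proper hypercover, and let $\D$ be an \'etale weave.
Then both objects in \eqref{eq:defect} vanish for every $M\in\D(X)$.
\end{prop}

\begin{proof}
Put $T:=\bigoplus_nT_n$, and let $R:=\uHom(T,T)$ be its endomorphism algebra in $\SH(X)$.
For $T'\in\SH(X)$, the object $Q(T'):=\uHom(T',T)$ is a left $R$-module.
We have $\colim_nQ(T_n)=H(T)$, which acts by zero on $\D(X)$ by Proposition~\ref{prop:key}.

For $M,N\in\D(X)$, evaluation and composition give maps
\begin{align*}
\Maps(N,T'\otimes M)&\to\Maps_R\bigl(Q(T')\otimes N,\,T\otimes M\bigr),\\
\uHom(T,M)\otimes_RQ(T')&\to\uHom(T',M),
\end{align*}
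natural in $T'$.
Here $R$-modules are taken in $\D(X)$.
Both maps are invertible for $T'=T$, since $Q(T)=R$.
Hence they are invertible for the retracts $T_n$ of $T$.
Passing to the limit and the colimit, we obtain
\begin{align*}
\Maps\bigl(N,\lim\nolimits_nT_n\otimes M\bigr)&\simeq\Maps_R\bigl(H(T)\otimes N,\,T\otimes M\bigr)\simeq0,\\
\colim\nolimits_n\uHom(T_n,M)&\simeq\uHom(T,M)\otimes_RH(T)\simeq0.\qedhere
\end{align*}
\end{proof}

\subsection{$h$-hyperdescent}

We pass from proper hypercovers to general ones by a second use of valuations.

\begin{prop}\label{prop:proper to h}
Let $S$ satisfy \textup{(F)}, and let $\sF$ be an $h$-sheaf of spectra on algebraic spaces locally of finite presentation over $S$.
If $\sF$ satisfies descent along proper hypercovers of qcqs schemes, then $\sF$ is hypercomplete.
\end{prop}

\begin{proof}
Let $\sK$ be the fibre of the map from $\sF$ to its hypercompletion.
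It is an $h$-sheaf with vanishing homotopy sheaves, and it satisfies descent along proper hypercovers.
By \'etale descent it suffices to show that $\sK(Y)\simeq0$ for every qcqs scheme $Y$ in the site.

We claim that, for each such $Y$, every class $\alpha\in\pi_*\sK(Y)$ dies on a finitely presented proper surjection.
Extend $\sK$ to all qcqs $Y$-schemes by continuity; it remains a Zariski sheaf.
It vanishes on valuation rings with algebraically closed fraction field.
Indeed, points with values in such a ring lift along every $h$-cover, since these covers are refined by open covers of proper surjections \cite[Thm.~3.12]{Rydh}.

Fix $y\in Y$, and let $Y^+$ be the normalization of $\overline{\{y\}}$ in an algebraic closure of $k(y)$.
The restrictions of $\sK$ to the blow-ups of $Y^+$ define, in the colimit, a sheaf on $\RZ(Y^+)$.
Its stalks $\sK(\sO_v)$ vanish, and the points of $\RZ(Y^+)$ have finite height by (F).
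By Lemma~\ref{lem:spectral}, $\alpha$ dies on some blow-up of $Y^+$.
This blow-up is a cofiltered limit of finitely presented proper $Y$-schemes, with affine transition maps.
So $\alpha$ dies on a finitely presented proper $Y$-scheme whose image contains $y$.
These images are constructible, so finitely many of them cover $Y$.
This proves the claim.

Now restrict $\sK$ to the site of finitely presented proper $Y$-schemes, with finite surjective families as covers.
There it is a hypercomplete sheaf by \cite[Prop.~A.5.7.2]{SAG}, and its homotopy sheaves vanish by the claim.
Hence $\sK(Y)\simeq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
By Corollary~\ref{cor:h}, $\D^*$ and $\D^!$ are $h$-sheaves.
Let $X$ be locally of finite presentation over $S$, and let $M,N\in\D(X)$.
The presheaves
\[(f:Y\to X)\longmapsto\Maps(f^*M,f^*N)\quad\text{and}\quad\Maps(f^!M,f^!N)\]
are $h$-sheaves.
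They satisfy descent along proper hypercovers by Lemma~\ref{lem:val}(ii) and Proposition~\ref{prop:proper}.
So they are hypercomplete by Proposition~\ref{prop:proper to h}.

It remains to note that a sheaf of $\infty$-categories $\mathscr C$ with hypercomplete mapping sheaves is hypercomplete.
It suffices to treat the sheaves of spaces $\sG:=\Fun(\Delta^k,\mathscr C)^\simeq$ for $k=0,1$.
The sheaf of paths between two sections of $\sG$ is a finite limit of mapping sheaves, so it is hypercomplete.
Since hypercompletion is left exact, the map from $\sG$ to its hypercompletion is a monomorphism.
It is also an effective epimorphism, and hence invertible.
\end{proof}

\section{Failure of hyperdescent}

\subsection{The valuative obstruction}

\begin{thm}\label{thm:failure}
Let $X=\Spec A$, and let $\ell$ be a prime invertible in $A$.
Suppose that $X$ has a valuation $v$ of rank one such that $\Gamma_v/\ell\Gamma_v$ is infinite.
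Then there is a proper hypercover $P_\bullet\to X$ by finite locally free $X$-schemes such that:
\begin{thmlist}
\item $\SH_\et^!$ does not satisfy descent along $P_\bullet\to X$.
\item $\SH_\et^*$ does not satisfy descent along $P_\bullet\times\Gm\to X\times\Gm$.
\end{thmlist}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thmX:criterion}]
Condition (iii) implies (i) and (ii) by Theorem~\ref{thm:hyper}.
Suppose that (iii) fails.
Then there is an affine \'etale $S$-scheme $X$, on which $\ell$ is invertible, with a valuation $w$ such that $\Gamma_w/\ell$ is infinite.
As $w$ has finite rank, there are adjacent primes $\mathfrak p\subset\mathfrak q$ of $\sO_w$ such that the value group of the rank one valuation ring $(\sO_w/\mathfrak p)_{\mathfrak q}$ is infinite modulo $\ell$.
Its fraction field $k(\mathfrak p)$ has finite transcendence degree over a residue field $K$ of $X$, by Lemma~\ref{lem:val}(iii).
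By Lemma~\ref{lem:val}(i), the restriction of this valuation to $K$ satisfies the hypothesis of Theorem~\ref{thm:failure}.
So (i) and (ii) both fail.
\end{proof}

\subsection{Construction of the hypercover}

By Lemma~\ref{lem:val}(i) we may assume that $v$ is a real-valued valuation of a residue field $K$ of $A$.
Let $x$ be its centre.
The values of elements of $A$ generate $\Gamma_v$.
So we can choose $a_1,a_2,\ldots\in A$ whose values are finite and linearly independent in $\Gamma_v/\ell$.
In particular $v(a_i)>0$.

Let $K'$ be a maximal algebraic extension of degree prime to $\ell$ of a strict henselization of $(K,v)$.
It is perfect and henselian, its residue field $\kappa$ is algebraically closed, and its absolute Galois group is pro-$\ell$.
Its mod $\ell$ cohomology ring is the exterior algebra on $\Gamma_v/\ell$ \cite{Wadsworth}.
Hence the cup products of Kummer classes
\[c_k:=(a_1)\cup\dots\cup(a_k)\]
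are nonzero in $H^k(K',\mu_\ell^{\otimes k})$ for all $k$.

Define $P_\bullet\to X$ inductively by
\[P_n:=M_n\times_X\Spec A[z]/(z^\ell-a_{n+1}),\]
where $M_n$ is the $n$th matching object and $M_0=X$.

By \ref{R:rigid}, the unbounded derived category $\mathrm D(Y_\et,\bF_\ell)$ of an $X$-scheme $Y$ is the $\infty$-category of $\bF_\ell$-modules in $\SH_\et(Y)$.
We work in these categories from now on, and we write $T_n$ for $T_n\otimes\bF_\ell$.
The geometric fibres of $P_\bullet$ are contractible semisimplicial sets, so $T_n$ is concentrated in cohomological degree $n+1$.

\begin{lem}\label{lem:lift}
Let $Z$ be an $X$-scheme on which $a_1,\dots,a_k$ are invertible.
Then $c_k\in H^k(Z,\mu_\ell^{\otimes k})$ lifts to $H^k(Z,T_{k-1}\otimes\mu_\ell^{\otimes k})$.
\end{lem}

\begin{proof}
Let $n<k$, and suppose that $c_n$ lifts to a class with coefficients in $T_{n-1}$.
For $n=0$ we take $c_0=1$.
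The class $(a_{n+1})$ vanishes on $P_n\times_XZ$.
So the product of the lift with $(a_{n+1})$ maps to zero in the third term of \eqref{eq:layers}, and therefore lifts to $T_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:failure}\textup{(i)}}

Let $\eta:\Spec K'\to X$ and $\sM:=\eta_*\bF_\ell$.
If descent holds, then $\colim_n\uHom(T_n,\sM)\simeq0$ by \eqref{eq:defect}.
Consider the germ, at a geometric point over $x$, of the section $1$ of $\uHom(T_{-1},\sM)=\sM$.
It dies at a finite stage.
So there are $n$ and an \'etale neighbourhood $U$ of $x$ such that $T_n\to\bF_\ell$ is null over $U\times_X\Spec K'$.
This scheme has a $K'$-point, because the valuation ring of $K'$ is strictly henselian.
Thus $T_n\to\bF_\ell$ is null over $K'$.
By Lemma~\ref{lem:lift}, $c_{n+1}$ vanishes over $K'$, a contradiction.
\qed

\subsection{Proof of Theorem~\ref{thm:failure}\textup{(ii)}}

Put $Y:=\Spec A[t^{\pm1}]$, and let $y$ be the generic point of the fibre of $Y$ over $x$.
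Choose positive integers $N_k$ prime to $\ell$ such that $\ell^kv(a_1\cdots a_k)/N_k\to0$.
Let $i_k:Z_k\hookrightarrow Y$ be the closed subscheme defined by
\[t^{N_k}=(a_1\cdots a_k)^{\ell^k}.\]
Then $a_1,\dots,a_k$ are invertible on $Z_k$.
In particular $y\notin Z_k$.

Since $N_k$ is prime to $\ell$, the element $a_1\cdots a_k$ has an $N_k$th root in $K'$.
Let $b_k$ be the $\ell^k$th power of this root.
Then $t=b_k$ defines a $K'$-point of $Z_k$, we have $v(b_k)>0$, and $v(b_k)\to0$.

\begin{lem}\label{lem:overconv}
Let $U\to Y$ be an affine \'etale morphism whose image contains $y$.
Then $b_k\in Y(K')$ lifts to $U(K')$ for some $k$.
\end{lem}

\begin{proof}
Let $K^*$ be the ultrapower of the valued field $K'$ along a nonprincipal ultrafilter on $\mathbf N$, and put $b:=(b_k)\in K^*$.
By {\L}o\'s's theorem, $K^*$ is henselian and its absolute Galois group is pro-$\ell$.
The value of $b$ is positive and infinitesimal, and $b$ is an $\ell^j$th power for every $j$.

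Let $W\subset K^*$ be the valuation ring obtained by dividing the value group by the convex subgroup of infinitesimals.
Then $W$ is henselian, it dominates the valuation ring of $K'$, and $b\in W^\times$.
Its residue field $k_W$ carries an induced henselian valuation, which is trivial on $\kappa$ and positive on the residue class $\bar b$.
So $\bar b$ is transcendental over $\kappa$.
The map $\Spec W\to Y$ given by $t=b$ therefore sends the closed point to $y$.

Let $F$ be the algebraic closure of $\kappa(\bar b)$ in $k_W$.
It is henselian with residue field $\kappa$.
Its value group lies between $\Z[1/\ell]\,v(b)$ and $\Q\,v(b)$, so it is $\ell$-divisible.
By ramification theory, the absolute Galois group of $F$ has order prime to $\ell$.
This group is also a quotient of that of $k_W$, and hence of that of $K^*$.
So it is trivial, and $F$ is separably closed.

It follows that $\Spec F\to Y$ lifts to $U$.
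As $W$ is henselian, $\Spec W\to Y$ lifts to $U$ as well.
So $b$ lifts to $U(K^*)$, and {\L}o\'s's theorem gives the claim.
\end{proof}

Now put
\[\sM:=\bigoplus_{k\ge1}i_{k,*}\mu_\ell^{\otimes k}[k]\in\mathrm D(Y_\et,\bF_\ell),\qquad E_n:=\Gamma(Y,T_n\otimes\sM).\]
By Lemma~\ref{lem:lift}, the $k$th summand of $\sM$ provides a class $\tilde c_k\in\pi_0E_{k-1}$ lifting $c_k\in H^k(Z_k,\mu_\ell^{\otimes k})$.

Suppose that descent holds.
Then $\lim_nE_n\simeq0$, so $\lim^1_n\pi_0E_n=0$.
Hence there are classes $\beta_n\in\pi_0E_n$, for $n\ge0$, with $\beta_n-\beta_{n+1}=\tilde c_{n+1}$ in $\pi_0E_n$.
Let $\beta\in H^0(Y,\sM)$ be the image of $\beta_0$.
For each $k$ we have
\[\beta=c_1+\dots+c_k+(\text{the image of }\beta_k).\]
The component of $\beta_k$ in the $k$th summand lies in $H^k(Z_k,T_k\otimes\mu_\ell^{\otimes k})$.
This group is zero, because $T_k$ sits in degree $k+1$.
So the $k$th component of $\beta$ is $c_k$, for every $k$.

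On the other hand, the stalk of $\sM$ at $y$ is zero.
So $\beta$ vanishes on some affine \'etale neighbourhood $U$ of $y$, and every $c_k$ vanishes on $U\times_YZ_k$.
By Lemma~\ref{lem:overconv}, some $c_k$ vanishes over $K'$.
This is a contradiction.
\qed

\end{document}
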